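# A Square-Root Law for Rate-Limited Feedback in Broadcast Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback can enlarge the capacity region of a memoryless broadcast channel, but it occupies a reverse link of limited rate $F$. We determine how much forward rate a small feedback rate buys. For the two-user packet erasure channel with reception probability $p$ at both receivers, we find the exact leading term of the gain along the boundary of the capacity region. In particular, the sum capacity is $p+\frac12\sqrt{p(1-p)F}+o(\sqrt F)$ packets per slot, with $F$ in nats per slot. If the reception probabilities differ, the gain is only linear in $F$. We also show that the gain is $O(\sqrt F)$ on every two-user discrete memoryless or scalar Gaussian broadcast channel. This order is attained whenever the receivers are statistically identical and their information densities do not coincide, as in the symmetric Gaussian channel. On such channels, the forward rate gained per unit of feedback rate is unbounded as $F\to0$.

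## I. Introduction

Feedback does not increase the capacity of a memoryless point-to-point channel, nor that of a physically degraded broadcast channel [1]. On other broadcast channels it can help, because the transmitter can exploit what one receiver has overheard about the message of the other. This was shown by Dueck [2] and, for the Gaussian channel, by Ozarow and Leung-Yan-Cheong [3]. General inner bounds appear in [4], [5]. For the two-user packet erasure channel, the capacity region with full acknowledgements is known exactly [6], [7].

In a two-way system, the feedback competes with data on the reverse link. The relevant quantity is therefore the capacity region as a function of the feedback rate $F$, and much less is known about it. Wu and Wigger [8] proved that every positive rate helps on strictly essentially less-noisy channels that are not physically degraded. That class excludes statistically identical receivers. For the erasure channel, intermittent feedback was studied in [9], and outer bounds for rate-limited feedback were given in [10].

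A simple benchmark is to concentrate the feedback in a fraction of the time, as done for multi-antenna downlinks in [11]. This gives a gain proportional to $F$. To the best of our knowledge, it was not known whether linear growth is the best possible, even for the symmetric erasure channel.

In this work we show that the correct order for identical receivers is $\sqrt F$, and that no two-user discrete or scalar Gaussian broadcast channel does better. For the packet erasure channel we also determine the constant. The converse results hold for arbitrary codes and arbitrary feedback functions.

The scheme first transmits sums of the two users' symbols in short blocks. The feedback then indicates, roughly, which receiver was luckier in each block. That receiver completes the decoding of the sum, and a single common symbol serves both users. Sending a sum before knowing who will benefit from it also appears in one of the schemes of Maddah-Ali and Tse [12]. Here it converts small random fluctuations of the channel into rate.

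The closest analogue that we know of concerns the multiple access channel, where a low-rate cooperation facilitator gives a gain of infinite slope [13], [14]. The effect of a low-rate link on a general network is studied in [15].

Section II defines the model, and Section III states and discusses the results. Section IV contains the scheme and the converse proofs. Section V gives a numerical example, and Section VI concludes.

## II. System Model & Preliminaries

A transmitter sends independent uniform messages $W=(W_1,W_2)$, of rates $R_1$ and $R_2$, over $n$ uses of a memoryless channel with input $X_t$ and outputs $(Y_{1,t},Y_{2,t})$. The law of output $k$ given input $x$ is denoted by $T_k(\cdot|x)$.

After slot $t$, receiver $k$ sends the transmitter a noiseless message $U_{k,t}\in\mathcal U_{k,t}$, which is an arbitrary function of $Y_k^t$. We write $U^t$ for all the messages up to slot $t$, and $U=U^n$. The input $X_t$ is a function of $(W,U^{t-1})$. The total feedback rate is limited by

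$$\sum_{t=1}^n\sum_{k=1}^2\ln|\mathcal U_{k,t}|\le nF. \tag{1}$$

The converse proofs use only the consequence $H(U)\le nF$.

Receiver $k$ decodes $W_k$ from $Y_k^n$. The capacity region for vanishing average error probability is denoted by $\mathcal C(F)$. All logarithms are natural.

We consider channels with finite alphabets, and the real Gaussian channel $Y_k=g_kX+Z_k$. In the latter, the noises have unit variance and arbitrary correlation, and the expected average input power is at most $P$. For Gaussian outputs, $H$ denotes differential entropy.

The receivers are called *statistically identical* if $T_1=T_2$. Their common point-to-point capacity is then denoted by $C$. The region without feedback depends only on the marginals, so in this case it is $R_1+R_2\le C$. For a capacity-achieving input with output law $P_Y$, the information density is

$$i(x;y)=\ln\frac{T_1(y|x)}{P_Y(y)}.$$

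In the *packet erasure channel*, the input belongs to $\mathbb F_q$, where $q$ is a power of two. Receiver $k$ observes $X_t$ if $S_{k,t}=1$, and an erasure otherwise. The states $S_{k,t}$ are independent Bernoulli variables with means $p_k\in(0,1)$. We put $L=\ln q$ and consider long packets: $\mathcal P(F)$ is the set of limit points of $\mathcal C(F)/L$ as $q\to\infty$. Thus, forward rates are measured in packets per slot, while $F$ remains in nats per slot.

Without feedback, this region is $R_1/p_1+R_2/p_2\le1$. With full acknowledgements it is [6], [7]

$$\frac{R_1}{p_1}+\frac{R_2}{p_{12}}\le1,\qquad \frac{R_1}{p_{12}}+\frac{R_2}{p_2}\le1,\qquad p_{12}=1-(1-p_1)(1-p_2). \tag{2}$$

We write $d(a\|b)$ for the divergence between two Bernoulli laws. Taylor's theorem gives

$$d(a\|b)\ge\frac{(a-b)^2}{2\max_\xi \xi(1-\xi)}\ge 2(a-b)^2, \tag{3}$$

where $\xi$ ranges between $a$ and $b$.

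## III. Forward Rate versus Feedback Rate

The first theorem treats the erasure channel, where the leading constant can be identified. The second gives the order of the gain for general channels.

**Theorem 1 (Packet erasure channel).**

(a) Let $p_1=p_2=p$ and fix $r\in(0,p)$. As $F\to0$,

$$\max\{R_2:(r,R_2)\in\mathcal P(F)\}=p-r+\sqrt{\tfrac12(1-p)\min\{r,p-r\}\,F}+o(\sqrt F). \tag{4}$$

The sum capacity is

$$\max_{\mathcal P(F)}(R_1+R_2)=p+\tfrac12\sqrt{p(1-p)F}+o(\sqrt F). \tag{5}$$

(b) Let $p_1<p_2$. There is a constant $c>0$, depending on $p_1$ and $p_2$, such that for all $F\ge0$,

$$1+c\min\{F,1\}\le\max_{\mathcal P(F)}\left(\frac{R_1}{p_1}+\frac{R_2}{p_2}\right)\le1+\frac{F}{8p_2(p_2-p_1)}. \tag{6}$$

**Theorem 2 (General channels).** Consider a finite-alphabet or Gaussian broadcast channel.

(a) There is a constant $c_1$ such that, for $F\le1/16$ and every $(R_1,R_2)\in\mathcal C(F)$,

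$$\big((R_1-c_1\sqrt F)^+,\ (R_2-c_1\sqrt F)^+\big)\in\mathcal C(0). \tag{7}$$

The constant depends only on the output alphabet sizes or, in the Gaussian case, on the signal-to-noise ratios.

(b) Suppose that the receivers are statistically identical. Suppose also that $\Pr\{i(X;Y_1)\ne i(X;Y_2)\}>0$ for some capacity-achieving input. Then there is $c_2>0$ such that, for all small enough $F$,

$$C+c_2\sqrt F\le\max_{\mathcal C(F)}(R_1+R_2)\le C+2c_1\sqrt F. \tag{8}$$

*Proof:* See Section IV.

The condition in Theorem 2(b) is mild. It holds for the Gaussian channel with equal nonzero gains unless the two noises are identical. It also holds for two binary symmetric channels with the same crossover probability in $(0,1/2)$, again unless the noises are identical.

In these cases, and in Theorem 1(a), the gain divided by $F$ grows as $F^{-1/2}$. Hence some feedback is worth sending at any finite price per unit of reverse rate. Theorem 1(b) shows that, on the erasure channel, this effect requires a tie between the receivers. When one receiver is stronger, small fluctuations cannot reverse their order.

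The scheme that attains (4) uses feedback from one receiver only. The converse allows both receivers to send feedback, and to interact through the transmitter. Thus, for a given total feedback rate, a second feedback link does not improve the leading term.

## IV. Proof of Theorems 1 and 2

We first describe a scheme for statistically identical receivers and evaluate it in the two settings. We then prove the upper bounds.

### A. Transmission scheme

An *inner code* is a map $x:\mathcal D\to\mathcal X^m$, where $\mathcal D$ is an abelian group of size $M$. The map may be random, in which case it is drawn independently for each block and is known to all terminals.

Suppose that $K$ independent uniform symbols $D_1,\dots,D_K$ are sent with this code. Let $\mathbf Y_{k,b}$ be the output of receiver $k$ in block $b$, and put

$$\ell_{k,b}=-\ln P(D_b\mid\mathbf Y_{k,b}),$$

where the posterior is computed for the code used in that block.

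A *labelling rule of cost $f$* lets receiver 2 choose, from its outputs, a sequence $(V_1,\dots,V_K)\in\{1,2\}^K$ in a fixed list of at most $e^{Kf}$ sequences. The rule has *residues* $\lambda_1,\lambda_2$ if, as $K\to\infty$,

$$\frac1K\sum_{b:V_b=k}\ell_{k,b}\to\lambda_k\quad\text{in probability},\qquad k=1,2. \tag{9}$$

Define the gain per block as

$$\Gamma=\ln M-\lambda_1-\lambda_2-mC-f. \tag{10}$$

**Proposition 1.** Let $\nu>0$ satisfy $\nu f\le F$. Every pair with

$$R_1,R_2\ge\nu\ln M,\qquad R_1+R_2<C+\nu\Gamma \tag{11}$$

belongs to $\mathcal C(F)$.

*Proof:* Put $K=\lfloor\nu n\rfloor$ and fix a small $\epsilon>0$. Split message $k$ into symbols $D_{k,1},\dots,D_{k,K}\in\mathcal D$ and a remainder.

In the first $Km$ slots, the transmitter sends the sums $D_b=D_{1,b}+D_{2,b}$ with the inner code. Receiver 2 then feeds back the index of its label sequence, which satisfies (1).

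In the remaining slots, the transmitter uses an ordinary channel code of rate close to $C$. Both receivers can decode it, since their marginals are equal. It carries four items:

1. the index of the label sequence;
2. for each $k$, a random hash of $(D_b:V_b=k)$, of length $K(\lambda_k+2\epsilon)$ nats;
3. for each block $b$, the symbol $D_{3-V_b,\,b}$;
4. the remainders of the two messages.

Receiver $k$ lists all candidates for $(D_b:V_b=k)$ whose product of block posteriors is at least $e^{-K(\lambda_k+\epsilon)}$. The list has at most $e^{K(\lambda_k+\epsilon)}$ entries. By (9), it contains the true sequence with probability tending to one. The hash then identifies that sequence, except with probability at most $e^{-K\epsilon}$.

If $V_b=k$, receiver $k$ obtains $D_{k,b}$ by subtracting item 3 from $D_b$. If $V_b\ne k$, item 3 is $D_{k,b}$ itself. Thus both messages are decoded.

Up to $O(\epsilon)$, the fraction of the $n$ slots that is used equals

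$$\nu m+\frac{\nu(f+\lambda_1+\lambda_2+\ln M)+R_1+R_2-2\nu\ln M}{C}=\frac{R_1+R_2-\nu\Gamma}{C}<1 .$$

In the Gaussian case we use inner codes with independent $\mathcal N(0,P)$ entries. The first phase is aborted if its energy would exceed $Km(P+\epsilon)$, an event of vanishing probability. The idle slots compensate for the extra $\epsilon$. Finally, averaging fixes the random codes and hashes. ∎

### B. Rate lower bounds

#### 1) Packet erasure channel

Let $p_1=p_2=p$, so that $C=pL$. Put $v=p(1-p)$ and $r_0=\min\{r,p-r\}$. Fix $\epsilon\in(0,1)$ and choose

$$m=\lceil F^{-1/4}\rceil,\qquad \kappa=\lceil mp+m^{2/3}\rceil,\qquad \nu=\frac{r_0}{\kappa},\qquad \beta=(1-\epsilon)\sqrt{\frac{2F}{\nu mv}}.$$

As $F\to0$, we have $\nu m\to r_0/p$ and $\beta m\to0$, and eventually $\kappa\le m$.

For $q\ge m$, take an $[m,\kappa]$ Reed–Solomon code as the inner code. If receiver $k$ gets $N_{k,b}$ packets of block $b$, then

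$$\ell_{k,b}=L(\kappa-N_{k,b})^+.$$

Let $N$ be binomial with parameters $(m,p)$, and define a label $V$ by

$$\Pr\{V=2\mid N\}=\tfrac12\big(1+\beta(N-mp)\big). \tag{12}$$

This label is uniform. Since $d(\frac{1+x}2\|\frac12)\le\frac12x^2(1+x^2)$ for $|x|\le1$, we have, for small $F$,

$$I(V;N)\le\tfrac12\beta^2mv\,(1+\beta^2m^2)<F/\nu .$$

The covering lemma [16, Ch. 3] states that, for any $f>I(V;N)$, there are lists of at most $e^{Kf}$ label sequences that contain a sequence jointly typical with $(N_{2,b})_{b\le K}$, with probability tending to one. We take $f=F/\nu$, and receiver 2 selects such a sequence.

The counts $N_{1,b}$ are independent of the labels. Therefore (9) holds with

$$\lambda_1=\tfrac12L\,E(\kappa-N)^+,\qquad \lambda_2=L\,E\big[(\kappa-N)^+1\{V=2\}\big].$$

Write $(\kappa-N)^+=\kappa-N+(N-\kappa)^+$. By (12), $E[(N-mp)1\{V=2\}]=\beta mv/2$. By Hoeffding's inequality, $E(N-\kappa)^+\le me^{-2m^{1/3}}$. Hence

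$$\frac{\nu\Gamma}{L}\ge\nu m\left(\frac{\beta v}2-2e^{-2m^{1/3}}\right)-\frac FL .$$

The last term vanishes as $q\to\infty$. The remaining expression equals

$$(1-\epsilon+o(1))\sqrt{\tfrac12(1-p)r_0F}.$$

Also, $\nu\ln M=r_0L$, so the first condition of (11) holds at the required rates. Proposition 1, followed by $\epsilon\to0$, gives the lower bound in (4). The choice $r=p/2$ gives the lower bound in (5).

For (6), note that $p_{12}>\max\{p_1,p_2\}$. Thus (2) contains a point with $R_1/p_1+R_2/p_2>1$, and this point needs at most $2\ln2$ nats of feedback per slot. Using it in a fraction $\min\{1,F/(2\ln2)\}$ of the time gives the lower bound.

#### 2) General channels

Under the input of Theorem 2(b), the variables $i(X;Y_1)$ and $i(X;Y_2)$ have mean $C$ and a common finite variance $\sigma^2$. They are not almost surely equal. Hence $\sigma>0$, and their correlation coefficient $\varrho$ is less than one.

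Fix $a>0$. Draw $M=\lceil\exp(mC+a\sigma\sqrt m)\rceil$ codewords with independent entries from the input law. Receiver 2 labels a block by $V=2$ if some codeword satisfies

$$i(x(d);\mathbf Y_2)>\ln M+\ln m,$$

and by $V=1$ otherwise. Here the information density is summed over the block. The labels are sent without compression, so $f=\ln2$. The blocks are independent, and (9) holds with $\lambda_k=E[\ell_k1\{V=k\}]$.

Put

$$I_k=i(x(D);\mathbf Y_k),\qquad A_k=\frac1M\sum_{d\ne D}e^{i(x(d);\mathbf Y_k)}.$$

Given the transmitted codeword and both outputs, $A_k$ has mean at most one. Moreover,

$$\ell_k=\ln\big(1+MA_ke^{-I_k}\big)\le(\ln M-I_k)^++\ln(1+A_k),$$

and the last term has mean at most $\ln2$.

If $V=2$ and $I_2<\ln M$, then $A_2>m$, which has conditional probability at most $1/m$. If $V=1$, then $I_2\le\ln M+\ln m$. Consequently,

$$\lambda_2\le\ln2+\frac1mE(\ln M-I_2)^+=O(1),$$

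$$\lambda_1\le\ln2+E\big[(\ln M-I_1)^+1\{I_2\le\ln M+\ln m\}\big].$$

The pair $(I_k-mC)/(\sigma\sqrt m)$, $k=1,2$, converges in law to standard Gaussians $(\zeta_1,\zeta_2)$ with correlation $\varrho$. Its second moments are bounded, which gives uniform integrability. Let $\phi$ and $\bar\Phi$ be the standard Gaussian density and tail probability. Then

$$\begin{aligned}
\liminf_{m\to\infty}\frac{\Gamma}{\sigma\sqrt m}
&\ge a-E\big[(a-\zeta_1)^+1\{\zeta_2\le a\}\big]\\
&=E\big[(a-\zeta_1)^+1\{\zeta_2>a\}\big]-E(\zeta_1-a)^+\\
&\ge 2a\bar\Phi(a)-(1+\varrho)\phi(a)\ \triangleq\ \gamma .
\end{aligned}$$

The last step drops the positive part in the first expectation. Since $a\bar\Phi(a)/\phi(a)\to1$ and $\varrho<1$, we can fix $a$ so that $\gamma>0$.

Take $m=\lceil\ln2/(2F)\rceil$ and $\nu=C/(2\ln M)$. Then $\nu\le1/(2m)$, so $\nu f\le F$. Proposition 1, with equal rates, gives a sum rate of at least

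$$C+(1-o(1))\,\gamma\sigma\sqrt{\frac{F}{2\ln2}}.$$

This proves the lower bound in (8).

### C. Upper bound for the packet erasure channel

#### 1) Reduction to single slots

Fix a sequence of reliable codes, with rates in packets per slot. We write $\lesssim$ for an inequality that holds up to $O((1+F)/L)$ and a term that vanishes as $n\to\infty$. Both errors disappear in $\mathcal P(F)$.

Define

$$h_k=\frac{H(Y_k^n\mid W_1,U)}{nL},\qquad k=1,2 .$$

Fano's inequality, together with $H(Y_1^n)\le n(p_1L+\ln2)$ and $H(U)\le nF$, gives

$$R_1\lesssim p_1-h_1,\qquad R_2\lesssim h_2. \tag{13}$$

We measure how new the current packet is to receiver 1, given its own message, by

$$J_t=-\ln P(X_t\mid W_1,U^{t-1},Y_1^{t-1}),\qquad e_t=\min\{J_t/L,1\},\qquad \tau=\frac1n\sum_tEe_t .$$

These variables are independent of $(S_{1,t},S_{2,t})$. The chain rule gives

$$H(Y_1^n,U\mid W_1)\ge\sum_tH(Y_{1,t}\mid W_1,U^{t-1},Y_1^{t-1})\ge p_1\sum_tEJ_t,$$

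and therefore

$$p_1\tau\lesssim h_1. \tag{14}$$

Next, put $G_t=(W_1,U,Y_1^{t-1},Y_{2,t+1}^n)$. Replacing one output at a time, as in the Csiszár sum identity [16, Ch. 2], gives

$$nL(h_2-h_1)=\sum_t\big[H(Y_{2,t}\mid G_t)-H(Y_{1,t}\mid G_t)\big]. \tag{15}$$

Let $\iota_t=-\ln P(X_t\mid G_t)$. Then

$$E[S_{k,t}\iota_t]\le H(Y_{k,t}\mid G_t)\le E[S_{k,t}\iota_t]+\ln2 . \tag{16}$$

The first inequality holds because $P(Y_{k,t}=x\mid G_t)\le P(X_t=x\mid G_t)$ for every packet $x$. The second is the cross-entropy bound for the law that gives mass $1/2$ to the erasure and mass $P(X_t=x\mid G_t)/2$ to $x$.

The conditioning in $J_t$ is part of $G_t$. Hence $Ee^{\iota_t-J_t}\le1$, and likewise $Ee^{\iota_t-L}\le1$. For $\mu_t=\min\{\iota_t/L,e_t\}$ it follows that

$$E(\iota_t-L\mu_t)\le E(\iota_t-J_t)^++E(\iota_t-L)^+\le2 .$$

Since $\iota_t-L\mu_t\ge0$, equations (15) and (16) yield

$$h_2-h_1\lesssim\frac1n\sum_tE[(S_{2,t}-S_{1,t})\mu_t].$$

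Both $\mu_t$ and $e_t$ are functions of

$$\mathcal G_t=(W,U,S_1^{t-1},S_{2,t+1}^n).$$

Define $\pi_{k,t}=\Pr\{S_{k,t}=1\mid\mathcal G_t\}$ and $\Delta_t=\pi_{2,t}-\pi_{1,t}$. As $0\le\mu_t\le e_t$, we obtain

$$h_2-h_1\lesssim\frac1n\sum_tE[e_t\Delta_t^+]. \tag{17}$$

The independence of $e_t$ from the current states also gives

$$E[e_t\Delta_t]=(p_2-p_1)Ee_t. \tag{18}$$

#### 2) The feedback budget

Order the feedback messages as $U_{1,1},U_{2,1},U_{1,2},U_{2,2},\dots$. Fix $W$ and a prefix of this list. All the inputs on which the prefix depends are then fixed, and each message of receiver $k$ places a constraint on $S_k^n$ alone.

Thus $S_1^n$ and $S_2^n$ remain independent given $W$ and any prefix. Moreover, a message of one receiver does not change the conditional law of the other receiver's states. This is the rectangle property of communication protocols [17].

In particular, $\pi_{1,t}=\Pr\{S_{1,t}=1\mid W,U,S_1^{t-1}\}$ and $\pi_{2,t}=\Pr\{S_{2,t}=1\mid W,U,S_{2,t+1}^n\}$. Put

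$$f_t=E\,d(\pi_{1,t}\|p_1)+E\,d(\pi_{2,t}\|p_2).$$

Apply the chain rule forward for $S_1^n$ and backward for $S_2^n$. Since $S_1^n$, $S_2^n$ and $W$ are independent,

$$\sum_tf_t=I(S_1^n;W,U)+I(S_2^n;W,U)\le I(S_1^n,S_2^n;U\mid W)\le nF. \tag{19}$$

#### 3) Equal reception probabilities

The next lemma bounds how far the feedback can separate the two posteriors.

**Lemma 1.** If $p_1=p_2=p$ and $v=p(1-p)$, then for every $\eta>0$,

$$E\big[e_t|\Delta_t|\big]\le\sqrt{2(v+\eta)\,f_t\,Ee_t}+\frac{3f_t}{2\eta^2}. \tag{20}$$

*Proof:* See the Appendix.

By (18), $E[e_t\Delta_t^+]=\frac12E[e_t|\Delta_t|]$. Combining (13), (17), (19) and (20) with the Cauchy–Schwarz inequality gives

$$R_1+R_2-p\lesssim\sqrt{\tfrac12(v+\eta)\tau F}+\frac{3F}{4\eta^2}.$$

We may label the receivers so that $R_1\ge R_2$, and we may assume that $R_1+R_2\ge p$. Then (13) and (14) give $p\tau\lesssim p-R_1\le R_2$. Taking $\eta=F^{1/6}$, we find that every point of $\mathcal P(F)$ satisfies

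$$R_1+R_2\le p+\sqrt{\tfrac12(1-p)\min\{R_1,R_2\}\,F}+O(F^{2/3}), \tag{21}$$

where the implied constant depends only on $p$.

If $R_1=r$, then (21) first gives $R_2\le p-r+O(\sqrt F)$. Substituting this back into (21) proves the upper bound in (4). The same argument with $\min\{R_1,R_2\}\le(R_1+R_2)/2$ proves the upper bound in (5).

#### 4) Unequal reception probabilities

Let $\delta=p_2-p_1>0$ and $z_t=\Delta_t-\delta$. Conditional independence gives

$$E[\pi_{1,t}\pi_{2,t}]=E[S_{1,t}S_{2,t}]=p_1p_2.$$

Hence, by (3),

$$Ez_t^2=\operatorname{Var}\pi_{1,t}+\operatorname{Var}\pi_{2,t}\le f_t/2 .$$

For every real $z$ we have $(\delta+z)^+\le\delta+z+z^2/(4\delta)$. Also, $E[e_tz_t]=0$ by (18). Therefore (17), (19) and (14) give

$$h_2\lesssim h_1+\delta\tau+\frac F{8\delta}\lesssim\frac{p_2}{p_1}h_1+\frac F{8\delta}.$$

Substituting (13) proves the upper bound in (6). This completes the proof of Theorem 1. ∎

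### D. Upper bound for general channels

We compare the actual outputs with those of a second channel that has no influence on the feedback. Entropy continuity estimates of a related kind were used for interference channels in [18].

Let $0<F\le1/16$. Generate $(\tilde Y_1^n,\tilde Y_2^n)$ by passing the completed input $X^n$ through an independent copy of the channel. Fix a receiver $k$ and omit its index on the outputs.

Given $(W,U)=(w,u)$, the input sequence is fixed. The actual outputs follow the product law for that input, conditioned on producing the feedback $u$. Under the product law this event has probability $P(u|w)$, so the divergence between the two laws is $-\ln P(u|w)$. Marginalization and the chain rule give

$$\sum_tE\,D\big(P_{Y_t|W,U,Y^{t-1}}\,\big\|\,T_k(\cdot|X_t)\big)\le H(U\mid W)\le nF. \tag{22}$$

Let $B$ be either $U$ or $(W_k,U)$, and put $B_t=(B,Y^{t-1},\tilde Y_{t+1}^n)$. Denote by $P_t$ and $Q_t$ the conditional laws of $Y_t$ and $\tilde Y_t$ given $B_t$. As in (15),

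$$H(Y^n\mid B)-H(\tilde Y^n\mid B)=\sum_tE\big[H(P_t)-H(Q_t)\big]. \tag{23}$$

The sequences $Y^n$ and $\tilde Y^n$ are independent given $(W,U)$. Convexity of the divergence and (22) therefore imply

$$\sum_tE\,D(P_t\|Q_t)\le nF. \tag{24}$$

Put $\ell=-\ln Q_t$. This function is nonnegative, also in the Gaussian case, where the density is at most $(2\pi)^{-1/2}$. Let

$$\Lambda_t=E_{Q_t}e^{\ell/2}=\int\sqrt{Q_t}.$$

For a finite alphabet, $\Lambda_t\le\sqrt{|\mathcal Y_k|}$. For the Gaussian channel, the Cauchy–Schwarz inequality with weight $1+y^2$ gives $\Lambda_t^2\le\pi(1+E_{Q_t}y^2)$. In both cases, $\frac1n\sum_tE\Lambda_t\le\Lambda$, where

$$\Lambda=\max_k\sqrt{|\mathcal Y_k|}\qquad\text{or}\qquad\Lambda=\max_k\sqrt{\pi(2+g_k^2P)},$$

respectively.

For $|s|\le1/4$, Taylor's theorem gives

$$e^{s\ell}\le1+s\ell+\tfrac12s^2\ell^2e^{\ell/4}\le1+s\ell+5s^2e^{\ell/2}.$$

Use the variational inequality $E_{P_t}[s\ell]\le D(P_t\|Q_t)+\ln E_{Q_t}e^{s\ell}$ with $s=\pm\sqrt F$. It yields

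$$|E_{P_t}\ell-E_{Q_t}\ell|\le\frac{D(P_t\|Q_t)}{\sqrt F}+5\Lambda_t\sqrt F .$$

Since $H(P_t)-H(Q_t)=E_{P_t}\ell-E_{Q_t}\ell-D(P_t\|Q_t)$, equations (23) and (24) give

$$\big|H(Y^n\mid B)-H(\tilde Y^n\mid B)\big|\le n(2+5\Lambda)\sqrt F. \tag{25}$$

Applying (25) to both choices of $B$, and using Fano's inequality, we obtain

$$\begin{aligned}
nR_k&\le nF+I(W_k;Y_k^n\mid U)+o(n)\\
&\le I(W_k;\tilde Y_k^n\mid U)+n(5+10\Lambda)\sqrt F+o(n).
\end{aligned} \tag{26}$$

Now regard the $n$-fold channel as a single channel without feedback. Marton's inner bound [19], [16, Ch. 8], with auxiliaries $W_1,W_2$ and time-sharing variable $U$, achieves all nonnegative pairs $(R_1',R_2')$ that satisfy

$$nR_k'\le I(W_k;\tilde Y_k^n\mid U),\qquad n(R_1'+R_2')\le\sum_kI(W_k;\tilde Y_k^n\mid U)-I(W_1;W_2\mid U).$$

It also applies in the Gaussian case, since the input takes finitely many values, meets the power constraint, and the outputs can be quantized arbitrarily finely.

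The messages are independent, so $I(W_1;W_2\mid U)\le H(U)\le nF$. Hence the rates $R_k'=(\frac1nI(W_k;\tilde Y_k^n\mid U)-F)^+$ are achievable without feedback. If one of them is zero, a single-user code suffices.

Together with (26), this proves (7) with $c_1=6+10\Lambda$. The upper bound in (8) follows, which completes the proof of Theorem 2. ∎

## V. Numerical Example

The square-root gain already appears without an inner code. Take the packet erasure channel with $p=1/2$, and let $m=\kappa=1$. Use the label law

$$\Pr\{V=2\mid N=1\}=\frac{1+x}2,\qquad \Pr\{V=2\mid N=0\}=\frac{1-x}2 .$$

The gain per block is then $x/4$ packets. With $R_1=R_2=\nu$, Proposition 1 gives

$$R_1+R_2=\frac4{8-x},\qquad F=\frac{2}{8-x}\,d\Big(\frac{1+x}2\Big\|\frac12\Big).$$

By (2), full acknowledgements raise the sum capacity from $0.5$ to $0.6$. The table compares the gain of the uncoded scheme with that of time sharing plain acknowledgements, which use two bits per slot. Compressing the acknowledgements would change only the slope of that benchmark. The last column is the leading term of (5), which is asymptotic and is not a bound at these values of $F$.

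| $x$ | Feedback (bits per slot) | Time sharing | Uncoded scheme | Leading term of (5) |
|---|---|---|---|---|
| 0.1 | 0.0018 | 0.0001 | 0.0063 | 0.0089 |
| 0.2 | 0.0074 | 0.0004 | 0.0128 | 0.0180 |
| 0.5 | 0.0503 | 0.0025 | 0.0333 | 0.0467 |

Thus, about one feedback bit in twenty slots gives a third of the full gain. As $F\to0$, the uncoded scheme attains $1/\sqrt2$ of the optimal gain, because its first phase occupies only a quarter of the slots. The Reed–Solomon inner code raises this fraction to one half and closes the gap.

## VI. Conclusions

We have characterized the value of low-rate feedback in two-user broadcast channels. The gain is at most of order $\sqrt F$ for all finite-alphabet and scalar Gaussian channels. It has exactly this order for statistically identical receivers whose information densities differ. For the symmetric packet erasure channel, the leading term is given by (4), while unequal reception probabilities reduce the gain to order $F$.

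These results do not give the exact capacity region at intermediate feedback rates, which remains open. The leading constant is also open for channels such as the Gaussian one, where a receiver cannot observe its own information density before decoding. A further question is how the constant depends on the number of receivers.

## Appendix: Proof of Lemma 1

Fix $t$ and omit it from $e_t$, $f_t$ and $\Delta_t$. Let $\mathcal F_s$ be generated by $(W,S_1^{t-1},S_{2,t+1}^n)$ and the first $s$ feedback messages, for $0\le s\le2n$. Define

$$\pi_k^{(s)}=\Pr\{S_{k,t}=1\mid\mathcal F_s\}.$$

These are martingales that start at $p$ and end at $\pi_{k,t}$. By the rectangle property, at most one of them moves at each step. The chain rule for mutual information gives

$$\sum_s\sum_kE\,d\big(\pi_k^{(s)}\big\|\pi_k^{(s-1)}\big)=f. \tag{27}$$

Let $\xi_s$ be the increments of $\pi_2^{(s)}-\pi_1^{(s)}$. Then $\Delta=\sum_s\xi_s$ and $|\xi_s|\le1$.

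Let $\theta$ be the first step at which either posterior differs from $p$ by more than $\eta$, with $\theta=\infty$ if there is no such step. Doob's maximal inequality and (3) give

$$\omega\triangleq\Pr\{\theta<\infty\}\le\frac1{\eta^2}\sum_kE(\pi_{k,t}-p)^2\le\frac f{2\eta^2}. \tag{28}$$

Put $\xi_s'=\xi_s1\{s<\theta\}$. When $s<\theta$, both the old and the new posterior are within $\eta$ of $p$. On that interval, $\xi(1-\xi)\le v+\eta$. Only one posterior moves, so (3) and (27) imply

$$\sum_sE(\xi_s')^2\le2(v+\eta)f. \tag{29}$$

Let $b_s=E[\xi_s'\mid\mathcal F_{s-1}]$. The event $\{s\le\theta\}$ belongs to $\mathcal F_{s-1}$, and hence

$$b_s=-E[\xi_s1\{s=\theta\}\mid\mathcal F_{s-1}].$$

It follows that $\sum_sE|b_s|\le\omega$.

The sum $A=\sum_s(\xi_s'-b_s)$ has orthogonal terms, so (29) gives $EA^2\le2(v+\eta)f$. Furthermore, $\Delta$ and $\sum_s\xi_s'$ both lie in $[-1,1]$, and they agree unless $\theta<\infty$. Therefore $E|\Delta-A|\le3\omega$.

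Finally, since $0\le e\le1$,

$$E[e|\Delta|]\le\sqrt{Ee^2\,EA^2}+3\omega\le\sqrt{2(v+\eta)f\,Ee}+\frac{3f}{2\eta^2},$$

which is (20). ∎
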